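\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\iu}{\mathrm{i}\mkern1mu}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathrm{T}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Exact exceptional points of arbitrary order in subwavelength resonator arrays}
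\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arrays of high-contrast resonators with gain and loss are known to support asymptotic exceptional points of orders two and three, at which resonances and modes merge to leading order in the contrast. We prove that the three-dimensional Helmholtz problem itself has exact exceptional points of every order. Given $N$ resonators of any shapes and positions, any small contrasts and any small frequency, the interior wave speeds can be chosen so that the resolvent has a pole of order $N$ at that frequency, with a single resonant mode. The proof averages over the $N!$ solutions of an inverse eigenvalue problem for the capacitance matrix. We then construct parity--time-symmetric arrays with asymptotic exceptional points of every order. Each becomes exact after a small change of the wave speeds, and for even orders this change must break the symmetry. For two resonators, we compute it.
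\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 35J05, 35B34, 35P20, 15A29.

\section{Introduction}

At an exceptional point of order $m$, a non-Hermitian system has $m$ coinciding resonances but only one resonant mode. The resolvent then has a pole of order $m$, and a perturbation typically splits the resonance in proportion to the $m$\textsuperscript{th} root of its size. This has made such points attractive for sensing \cite{hodaei,miri}. We study them in finite arrays of high-contrast subwavelength resonators in $\R^3$, whose resonances are approximated by the eigenvalues of a weighted capacitance matrix \cite{review}.

Ammari, Davies, Hiltunen, Lee and Yu \cite[Theorem 2.4]{source} proved that a parity--time ($\PT$) symmetric pair of resonators has an \emph{asymptotic} exceptional point, meaning that its $2\times2$ weighted capacitance matrix is defective. In \cite{high}, they obtained order three for a dilute trimer and found higher orders numerically. In both papers, exact coalescence is not expected, because of radiation. More recently, Ammari et al.\ \cite{fabry} studied one-dimensional chains, where they found exact exceptional points induced by the radiation conditions and suggested that approximate exceptional points have exact ones nearby. Alexopoulos \cite{alex} treated reduced matrix models of dispersive arrays, including a transversality criterion for order two. For the unreduced problem, his result gives a cluster of nearby resonances. Numerical evidence for defective resonances of obstacles is given in \cite{matsushima}. We know of no earlier existence proof for exact exceptional points in three-dimensional high-contrast arrays, or for asymptotic ones of arbitrary order.

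Our main result is that \emph{every} array of $N\geq2$ resonators has an \emph{exact} exceptional point of order $N$, for suitable complex wave speeds (Theorem \ref{thm:main}). There is no assumption of symmetry, diluteness or genericity, and the contrasts and the frequency can be prescribed. The order is the largest possible, since the capacitance matrix has size $N$. The proof has two steps. We show that for any capacitance matrix $C$ there is a diagonal matrix $V$ such that $VC$ is similar to a single Jordan block (Theorem \ref{thm:jordan}). We then show that every asymptotic exceptional point is close to an exact one, with no transversality hypothesis (Theorem \ref{thm:lift}).

Friedland \cite{friedland} proved that the eigenvalues of $VC$ can be prescribed whenever the principal minors of $C$ are non-zero (see also \cite{rosenthal}). This does not determine the Jordan structure, which is the difficulty here. We compute the average of $\adj(I-VC)V$ over all solutions of Friedland's problem. Up to sign, it is a sum of positive terms, indexed by the walks that visit every resonator. Hence the adjugate is non-zero for some solution.

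We then return to $\PT$ symmetry. We show that all the eigenvalues can be merged by $\PT$-symmetric weights in any array consisting of a cluster and its mirror image, and we obtain $\PT$-symmetric asymptotic exceptional points of every order (Theorem \ref{thm:PT}). For even $N$, we prove that these cannot be made exact while keeping the symmetry (Theorem \ref{thm:nogo}). For the pair studied in \cite{source}, we find the detuning that gives an exact exceptional point (Proposition \ref{prop:dimer}).

\section{Exceptional points of $N$ resonators}\label{sec:N}

Let $D_1,\dots,D_N\subset\R^3$ be bounded connected domains of class $C^{1,s}$, $0<s<1$, with disjoint closures. We write $D=D_1\cup\dots\cup D_N$ and assume that $\R^3\setminus\overline D$ is connected. We call $D$ an \emph{array}. The resonator $D_i$ has wave speed $v_i$ and contrast $\delta_i$, both non-zero complex numbers, and the background wave speed is normalized to $1$. We put $\delta=(\delta_1,\dots,\delta_N)$ and $|\delta|=\max_i|\delta_i|$. The resonance problem is
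\begin{equation}\label{eq:pde}
\left\{
\begin{array}{ll}
\Delta u+\omega^2u=0 & \text{in }\R^3\setminus\overline D,\\[0.3em]
\Delta u+\omega^2v_i^{-2}u=0 & \text{in }D_i,\\[0.3em]
u|_+=u|_- & \text{on }\p D,\\[0.3em]
\delta_i\,\p_\nu u|_+=\p_\nu u|_- & \text{on }\p D_i,\\[0.3em]
u\text{ is outgoing}. &
\end{array}\right.
\end{equation}
Here $\nu$ is the normal pointing out of $D$, and $+$ and $-$ indicate exterior and interior traces. For complex $\omega$, the outgoing condition is defined by analytic continuation. If \eqref{eq:pde} has a non-zero solution, we call $\omega$ a \emph{resonance} and the solution a \emph{resonant mode}.

\subsection{Layer potentials and the Dirichlet-to-Neumann map}

Let $\Sl^\omega$ and $\K^{\omega,*}$ be the single layer potential and the Neumann--Poincar\'e operator on $\p D$ for the Green's function $-e^{\iu\omega|x|}/(4\pi|x|)$. We use the following standard facts \cite{book}, \cite[Section 2.1]{source}. Both operators are entire in $\omega$, the operator $\Sl^0:H^{-1/2}(\p D)\to H^{1/2}(\p D)$ is invertible, and
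\begin{equation}\label{eq:layer}
\begin{gathered}
\Sl^\omega[\phi]=\Sl^0[\phi]+\frac{\omega}{4\pi\iu}\int_{\p D}\phi\de\sigma+O(\omega^2),\qquad \K^{\omega,*}=\K^{0,*}+O(\omega^2),\\
\int_{\p D_i}\left(\tfrac12I+\K^{0,*}\right)[\phi]\de\sigma=\int_{\p D_i}\phi\de\sigma.
\end{gathered}
\end{equation}
The outgoing Dirichlet-to-Neumann map $\Lambda^\omega=(\frac12I+\K^{\omega,*})(\Sl^\omega)^{-1}$ is therefore holomorphic near $\omega=0$. For small $\omega$, define $\A(\omega):H^1(D)\to H^1(D)'$ by the bilinear form
\begin{equation}\label{eq:A}
\langle\A(\omega)u,\phi\rangle=\sum_{i=1}^N\int_{D_i}\left(\frac1{\delta_i}\nabla u\cdot\nabla\phi-\frac{\omega^2}{v_i^2\delta_i}u\phi\right)\de x-\int_{\p D}\Lambda^\omega[u]\,\phi\de\sigma.
\end{equation}
By Green's formula, restriction to $D$ identifies the resonant modes with $\ker\A(\omega)$. The inverse $\A(\omega)^{-1}$ is the resolvent of \eqref{eq:pde}, with sources and observation in $D$.

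We say that $\omega_*$ is an \emph{exact exceptional point of order} $m\geq2$ if $\dim\ker\A(\omega_*)=1$ and $\A(\omega)^{-1}$ has a pole of order $m$ at $\omega_*$.

\subsection{Capacitance matrix analysis}

Let $\chi_j$ be the characteristic function of $\p D_j$. Let $U_j$ be the harmonic function in $\R^3\setminus\overline D$ that equals $\chi_j$ on $\p D$ and decays at infinity. The capacitance matrix $C$ has entries
\[
C_{ij}=-\int_{\p D_i}\p_\nu U_j\de\sigma=\int_{\R^3\setminus\overline D}\nabla U_i\cdot\nabla U_j\de x.
\]
It is real, symmetric and positive definite, and $C_{ij}<0$ for $i\neq j$ by the maximum principle (see \cite{review}). We write $\one=(1,\dots,1)^\T$ and $c=C\one$.

For a non-zero complex number $\epsilon$, we rescale the frequency and the material parameters by
\begin{equation}\label{eq:scale}
\omega=\epsilon z,\qquad v_i^2\delta_i=\epsilon^2|D_i|V_i.
\end{equation}
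We identify $V=(V_1,\dots,V_N)$ with a diagonal matrix and call $VC$ the \emph{weighted capacitance matrix}. In the regime of \cite{source}, $v_i$ has order one and $\epsilon$ has order $|\delta|^{1/2}$. We say that $V$ gives an \emph{asymptotic exceptional point of order} $m\geq2$ if $VC$ has an eigenvalue of algebraic multiplicity $m$ and geometric multiplicity one.

The next lemma is a form of the Dirichlet-to-Neumann reduction of \cite{feppon,kosche}. We include the proof because we need holomorphic dependence on all the parameters.

\begin{lemma}\label{lem:reduce}
Let $\rho>0$, and let $O$ be a relatively compact open subset of $(\CC\setminus\{0\})^N$. There are $\eta>0$ and an $N\times N$ matrix $F(z;V,\epsilon,\delta)$, holomorphic for $|z|<\rho$, $V\in O$, $|\epsilon|<\eta$ and $|\delta|<\eta$, such that
\begin{equation}\label{eq:F}
F=VC-z^2I-\frac{\iu\epsilon z}{4\pi}Vcc^\T+O(|\epsilon|^2+|\delta|)
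\end{equation}
uniformly. If $\epsilon$ and all $\delta_i$ are non-zero, then $\dim\ker\A(\epsilon z)=\dim\ker F(z)$, and $\A(\epsilon z)^{-1}$ and $F(z)^{-1}$ have the same poles with the same orders.
\end{lemma}

\begin{proof}
Put $C(\omega)_{ij}=-\int_{\p D_i}\Lambda^\omega[\chi_j]\de\sigma$ and $\psi_j=(\Sl^0)^{-1}[\chi_j]$. By \eqref{eq:layer}, we have $C_{ij}=-\int_{\p D_i}\psi_j\de\sigma$ and
\[
(\Sl^\omega)^{-1}[\chi_j]=\psi_j+\frac{\omega c_j}{4\pi\iu}\sum_{l=1}^N\psi_l+O(\omega^2),\qquad\text{so}\qquad C(\omega)=C-\frac{\iu\omega}{4\pi}cc^\T+O(\omega^2).
\]
Split $H^1(D)$ into the functions that are constant on each $D_i$ and those with mean zero on each $D_i$. Let $\A_{00},\A_{01},\A_{10},\A_{11}$ be the corresponding blocks of $\A(\epsilon z)$. Then $\A_{00}=C(\epsilon z)-z^2V^{-1}$, and the off-diagonal blocks involve only $\Lambda^{\epsilon z}$.

The last block is $\A_{11}=\delta^{-1}L+R$. Here $\delta$ acts as multiplication by $\delta_i$ on the $i$\textsuperscript{th} component, $L$ is given by the form $\int_D\nabla u\cdot\nabla\phi$, and $R$ is bounded and holomorphic in $(z,V,\epsilon)$. By Poincar\'e's inequality, $L$ is invertible. Hence $\A_{11}^{-1}=(L+\delta R)^{-1}\delta$ extends holomorphically to all small $\delta$ and has norm $O(|\delta|)$. The matrix
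\[
F=V\left(\A_{00}-\A_{01}\A_{11}^{-1}\A_{10}\right)
\]
thus satisfies \eqref{eq:F}. The remaining claims follow from
\[
\A=\begin{pmatrix}I&\A_{01}\A_{11}^{-1}\\0&I\end{pmatrix}
\begin{pmatrix}V^{-1}F&0\\0&\A_{11}\end{pmatrix}
\begin{pmatrix}I&0\\\A_{11}^{-1}\A_{10}&I\end{pmatrix},
\]
since the outer factors and $\A_{11}$ are holomorphic and invertible.
\end{proof}

We write $f=\det F$. The order of a zero $z_*$ of $f$ is the \emph{algebraic multiplicity} of the resonance $\epsilon z_*$. If $\dim\ker F(z_*)=1$, then $\adj F(z_*)\neq0$, so this is also the order of the pole of $F^{-1}=\adj F/f$. Thus a resonance with algebraic multiplicity $m\geq2$ and a one-dimensional space of modes is an exact exceptional point of order $m$.

\subsection{Jordan blocks of the weighted capacitance matrix}

We will use Rouch\'e's theorem in several variables, in the following form \cite[Chapter 5]{GH}. An isolated zero of a holomorphic map from an open subset of $\CC^N$ to $\CC^N$ has a multiplicity, which is positive and equals its local Brouwer degree. If $G$ and $\widetilde G$ are holomorphic near a closed ball and $|G-\widetilde G|<|G|$ on its boundary, then they have the same finite number of zeros in the ball, counted with multiplicity.

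For a non-empty set $S\subset\{1,\dots,N\}$, let $V^S=\prod_{i\in S}V_i$, and let $C_S$ be the principal submatrix of $C$ indexed by $S$. Given numbers $\gamma_S$, define $\Phi:\CC^N\to\CC^N$ by
\[
\Phi_k(V)=\sum_{|S|=k}\gamma_SV^S,\qquad k=1,\dots,N.
\]
For $\gamma_S=\det C_S$, these are the coefficients of the characteristic polynomial:
\begin{equation}\label{eq:char}
\det(I-\lambda VC)=1+\sum_{k=1}^N(-\lambda)^k\Phi_k(V).
\end{equation}
Part (i) of the next lemma is essentially Friedland's theorem \cite{friedland}. Part (ii) is the identity on which our argument rests.

\begin{lemma}\label{lem:average}
Assume that all the $\gamma_S$ are non-zero complex numbers.
\begin{itemize}
\item[(i)] The map $\Phi$ is proper, locally uniformly in $\gamma$. Each fibre $\Phi^{-1}(e)$ consists of $N!$ points, counted with multiplicity, and these depend continuously on $(e,\gamma)$.
\item[(ii)] If $|S|=k$, then, with points repeated according to multiplicity,
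\[
\frac1{N!}\sum_{V\in\Phi^{-1}(e)}\gamma_SV^S=\binom Nk^{-1}e_k.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $V\neq0$ has support $T$, with $|T|=l$. Then
\begin{equation}\label{eq:support}
\Phi_l(V)=\gamma_TV^T\neq0,\qquad\Phi_k(V)=0\quad\text{for }k>l.
\end{equation}
In particular, $\Phi^{-1}(0)=\{0\}$. By homogeneity and compactness, $|V|\leq K\max_k|\Phi_k(V)|^{1/k}$, with $K$ locally uniform in $\gamma$. The equations $\Phi_k(V)=e_k$ have degrees $1,\dots,N$ and no solutions at infinity, so B\'ezout's theorem gives $N!$ solutions. Continuity follows from Rouch\'e's theorem. This proves (i).

Let $g(e)=\sum_{V\in\Phi^{-1}(e)}\gamma_SV^S$. This function is continuous. It is holomorphic away from the critical values of $\Phi$, which lie in a proper algebraic subset, so it is entire by Riemann's extension theorem. Scaling $V$ shows that
\[
g(te_1,t^2e_2,\dots,t^Ne_N)=t^kg(e).
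\]
Hence $g(e)=\kappa e_k+g_0(e_1,\dots,e_{k-1})$ for a constant $\kappa$ and a polynomial $g_0$. If $e_k=\dots=e_N=0$, then by \eqref{eq:support} every point of the fibre has fewer than $k$ non-zero coordinates, and $g(e)=0$. Therefore $g_0=0$.

To find $\kappa$, let $e$ be the $k$\textsuperscript{th} unit vector. By \eqref{eq:support}, every point of the fibre has a support $T$ of size $k$, and $\gamma_TV^T=1$. So $\kappa$ is the number of points of the fibre with support $S$. It is an integer, and it is continuous in $\gamma$ by (i). Since $\gamma$ ranges over the connected set $(\CC\setminus\{0\})^{2^N-1}$, the number $\kappa$ does not depend on $\gamma$. When all the $\gamma_S$ equal $1$, the map $\Phi$ is invariant under permutations of the coordinates. The $N!$ points are then shared equally among the $\binom Nk$ possible supports, which gives $\kappa=N!/\binom Nk$.
\end{proof}

\begin{thm}\label{thm:jordan}
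For every array of $N$ resonators, there is an invertible diagonal matrix $V^0$ such that $V^0C$ is similar to a single $N\times N$ Jordan block with eigenvalue $1$.
\end{thm}

\begin{proof}
Take $\gamma_S=\det C_S>0$ and $e_k=\binom Nk$. By \eqref{eq:char}, the fibre $\Phi^{-1}(e)$ consists of the $V$ for which every eigenvalue of $VC$ equals $1$. These $V$ are invertible. Denoting the average over this fibre by $\mathbb E$, Lemma \ref{lem:average} gives
\begin{equation}\label{eq:E}
\mathbb E\left[V^S\det C_S\right]=1\qquad\text{for every }S\neq\emptyset.
\end{equation}
For any matrix $X$, we have $\det(I-VX)=1+\sum_{S\neq\emptyset}(-1)^{|S|}V^S\det X_S$. Differentiating with respect to $X$ at $X=C$, we obtain
\[
\adj(I-VC)\,V=\sum_{S\neq\emptyset}(-1)^{|S|-1}V^S\det C_S\;C_S^{-1},
\]
where $C_S^{-1}$ is extended by zeros to an $N\times N$ matrix. So, by \eqref{eq:E},
\begin{equation}\label{eq:Eadj}
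\mathbb E\left[\adj(I-VC)\,V\right]=\sum_{S\neq\emptyset}(-1)^{|S|-1}C_S^{-1}.
\end{equation}

Choose $\mu>\|C\|$ and put $M=I-C/\mu$. All the entries of $M$ are positive, and $\|M_S\|\leq\|M\|<1$. The Neumann series gives the convergent expansion
\[
(C_S^{-1})_{ij}=\frac1\mu\sum M_{i_0i_1}M_{i_1i_2}\cdots M_{i_{m-1}i_m},
\]
over all walks $i=i_0,i_1,\dots,i_m=j$, $m\geq0$, that stay in $S$. Insert this into \eqref{eq:Eadj}. A walk whose set of visited indices is $T$ receives the coefficient $\sum_{S\supset T}(-1)^{|S|-1}$. This equals $(-1)^{N-1}$ if $T=\{1,\dots,N\}$, and is zero otherwise. Consequently,
\[
(-1)^{N-1}\,\mathbb E\left[\adj(I-VC)\,V\right]_{ij}=\frac1\mu\sum_{\substack{\text{walks from $i$ to $j$}\\\text{visiting every index}}}M_{i_0i_1}\cdots M_{i_{m-1}i_m}>0.
\]
Thus $\adj(I-V^0C)\neq0$ for some $V^0$ in the fibre. The nilpotent matrix $I-V^0C$ then has rank $N-1$, as required.
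\end{proof}

\subsection{Exact exceptional points}

We now pass from the matrix to the differential problem.

\begin{thm}\label{thm:lift}
Let $V^0$ be an invertible diagonal matrix. Write the distinct eigenvalues of $V^0C$ as $z_1^2,\dots,z_p^2$, with algebraic multiplicities $m_1,\dots,m_p$. For every $r>0$, there is $\eta>0$ with the following property. Whenever $0<|\epsilon|<\eta$ and $0<|\delta_i|<\eta$ for all $i$, there is $V$ with $|V-V^0|<r$ such that, for the wave speeds given by \eqref{eq:scale}, each $\epsilon z_j$ is a resonance of \eqref{eq:pde} with algebraic multiplicity $m_j$, and
\[
\dim\ker\A(\epsilon z_j)\leq\dim\ker(V^0C-z_j^2I).
\]
In particular, an asymptotic exceptional point gives rise to an exact one of the same order.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:reduce} near $V^0$ with $\rho>\max_j|z_j|$, and define
\[
G(V,\epsilon,\delta)=\left(\p_z^lf(z_j;V,\epsilon,\delta)\right)_{1\leq j\leq p,\ 0\leq l<m_j}\in\CC^N.
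\]
We have $f(z;V,0,0)=\det(VC-z^2I)$ and $z_j\neq0$. So $G(V,0,0)=0$ if and only if $VC$ and $V^0C$ have the same characteristic polynomial. By Lemma \ref{lem:average}(i), $V^0$ is an isolated zero of $G(\cdot,0,0)$.

At $(V,\epsilon,\delta)=(V^0,0,0)$ we also have, for each $j$,
\begin{equation}\label{eq:open}
\p_z^{m_j}f(z_j)\neq0,\qquad\dim\ker F(z_j)\leq\dim\ker(V^0C-z_j^2I).
\end{equation}
These are open conditions. Decrease $r$ and choose $\eta$ so that they hold for $|V-V^0|\leq r$ and $|\epsilon|,|\delta|<\eta$, and so that $G(\cdot,0,0)$ has no zero on the sphere $|V-V^0|=r$. After decreasing $\eta$ again, Rouch\'e's theorem gives a zero of $G(\cdot,\epsilon,\delta)$ inside this sphere. The result follows from \eqref{eq:open} and Lemma \ref{lem:reduce}.
\end{proof}

\begin{thm}\label{thm:main}
Let $D$ be any array of $N\geq2$ resonators, let $V^0$ be as in Theorem \ref{thm:jordan}, and let $r>0$. There is $\eta>0$ such that the following holds. For all contrasts with $0<|\delta_i|<\eta$ and every complex frequency with $0<|\omega_*|<\eta$, there is $V$ with $|V-V^0|<r$ such that problem \eqref{eq:pde} with
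\[
v_i^2=\frac{\omega_*^2|D_i|V_i}{\delta_i},\qquad i=1,\dots,N,
\]
has an exact exceptional point of order $N$ at $\omega_*$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:lift} with $p=1$, $z_1=1$ and $\epsilon=\omega_*$.
\end{proof}

\begin{remark}
Every order $2\leq m\leq N$ occurs in the same array. By Lemma \ref{lem:average}(i), each monic polynomial close to $(\lambda-1)^N$ is the characteristic polynomial of $VC$ for some $V$ close to $V^0$. The eigenspaces of $VC$ are still one-dimensional, so Theorem \ref{thm:lift} applies.
\end{remark}

\begin{remark}\label{rmk:passive}
We make no claim about the sign of $\Re V_i^0$ for a general array. If the couplings $C_{ij}/\sqrt{C_{ii}C_{jj}}$, $i\neq j$, are small enough, then each $V_i^0C_{ii}$ is close to $1$. This follows from Lemma \ref{lem:average}(i) by comparison with the identity matrix. In that case, taking $\delta_i>0$ and $\arg\omega_*=-\pi/8$ gives $\Re v_i^2>0$ and $\Im v_i^2<0$ for all $i$. So exact exceptional points of every order occur in arrays with loss and no gain.
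\end{remark}

\section{$\PT$-symmetric arrays}\label{sec:PT}

Let $\Par$ be an isometric involution of $\R^3$ that permutes the resonators. We call $V$ \emph{$\PT$-symmetric} if $V_j=\overline{V_i}$ whenever $\Par D_i=D_j$. For real $\epsilon$, this is the condition $v_j^2\delta_j=\overline{v_i^2\delta_i}$ used in \cite{source}. The permutation commutes with $C$, so the characteristic polynomial of $VC$ is then real. Theorem \ref{thm:jordan} does not say whether $V^0$ can be chosen with this symmetry, and we study that question by a degree argument.

\subsection{Asymptotic exceptional points of arbitrary order}

In this subsection, $\Par$ is the reflection in the plane $\Pi=\{x_1=0\}$. For a symmetric chain of balls on the $x_1$-axis, it induces the same permutation as the inversion $x\mapsto-x$ used in \cite{source,high}. A \emph{mirror array} consists of resonators $D_1,\dots,D_n$ with closures in $\{x_1>0\}$, together with their images $D_{n+i}=\Par D_i$. Its capacitance matrix has the form
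\[
C=\begin{pmatrix}A&-B\\-B&A\end{pmatrix},
\]
with $A$ and $B$ real and symmetric. The following is an instance of reflection positivity, proved by the classical comparison of Dirichlet and Neumann conditions (cf.\ \cite{glimm}).

\begin{lemma}\label{lem:B}
The matrix $B$ is positive definite.
\end{lemma}

\begin{proof}
Let $y\in\R^n\setminus\{0\}$, and let $u_\pm$ be the decaying exterior harmonic function with boundary values $(y,\pm y)$. Its Dirichlet energy is $2y^\T(A\mp B)y$. The function $u_-$ is odd, so it vanishes on $\Pi$. The even extension of $u_-|_{\{x_1>0\}}$ has the same energy as $u_-$ and the same boundary values as $u_+$. Dirichlet's principle gives $y^\T By\geq0$, with equality only if this extension is $u_+$. In that case, the even function $u_+$ has zero Cauchy data on $\Pi$. It then vanishes by unique continuation, contradicting $y\neq0$.
\end{proof}

\begin{thm}\label{thm:PT}
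Let $n\geq1$.
\begin{itemize}
\item[(i)] For every mirror array of $2n$ resonators, there is a $\PT$-symmetric $V$ such that the only eigenvalue of $VC$ is $1$. Its geometric multiplicity is at most $n$.
\item[(ii)] Let $\Omega$ be any array of $n$ resonators. For all sufficiently large $d$, the mirror array formed by $\Omega+(d,0,0)$ and its image has a $\PT$-symmetric asymptotic exceptional point of order $2n$.
\item[(iii)] For each such $d$, there is $x_0\in\Pi$ such that adding any sufficiently small ball centred at $x_0$ gives an array with a $\PT$-symmetric asymptotic exceptional point of order $2n+1$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of (i)]
We use the unknown $W=V^{-1}=\diag(w,\overline w)$, where $w\in\CC^n$ is identified with a diagonal matrix. For $t\in[0,1]$, let $C_t$ be the positive definite matrix obtained from $C$ by replacing $B$ with $tB$. Define
\[
\Psi_t(w)(\lambda)=\det(I-\lambda C_t^{-1}W).
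\]
This maps $\CC^n\cong\R^{2n}$ to the $2n$-dimensional affine space of real polynomials of degree at most $2n$ with constant term $1$. It is proper, uniformly in $t$, by Lemma \ref{lem:average}(i) applied to the principal minors of $C_t^{-1}$. For $s\geq0$, put
\[
p_s(\lambda)=\big(1-(1+\iu s)\lambda\big)^n,\qquad q_s=p_s\overline{p_s},
\]
where the bar conjugates the coefficients. We must solve $\Psi_1(w)=q_0$. We compute the Brouwer degree on the open set
\[
\mathcal U=\{w\in\CC^n:\text{every eigenvalue of }A^{-1}w\text{ has positive imaginary part}\}.
\]

For real $\lambda$, let $K(\lambda)=A-\lambda w$ and define the Hermitian matrix
\[
Z(\lambda)=K(\lambda)^*B^{-1}K(\lambda)-t^2B.
\]
Block elimination gives $\det(C_t-\lambda W)=\det B\det Z(\lambda)$. For $t=1$, it also gives
\begin{equation}\label{eq:kerZ}
\dim\ker(C-\lambda W)=\dim\ker Z(\lambda).
\end{equation}

We claim that $\Psi_t(w)=q_s$ has no solution on $\p\mathcal U$ if $s>0$, or if $s=0$ and $t=1$. Let $w$ be a solution. Since $q_s$ has degree $2n$, the matrix $w$ is invertible. By Lemma \ref{lem:B}, $Z(\lambda)$ is then positive definite for large $|\lambda|$. If $s>0$, then $\det Z$ has no real zero, so $Z(\lambda)$ is positive definite on all of $\R$. If $s=0$, then $\det Z$ has just one real zero, so $Z(\lambda)$ is positive semidefinite on all of $\R$. In both cases, $K^*B^{-1}K=Z+t^2B$ is positive definite, so $K(\lambda)$ is invertible for every real $\lambda$. Hence $A^{-1}w$ has no real eigenvalue, and $w\notin\p\mathcal U$.

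By homotopy invariance, for any $s>0$,
\begin{equation}\label{eq:deg}
\deg(\Psi_1,\mathcal U,q_0)=\deg(\Psi_1,\mathcal U,q_s)=\deg(\Psi_0,\mathcal U,q_s).
\end{equation}
Now $\Psi_0(w)=p\overline p$, where $p(\lambda)=\det(I-\lambda A^{-1}w)$ is holomorphic in $w$. The solutions of $\Psi_0(w)=q_s$ in $\mathcal U$ are precisely the solutions of $p=p_s$ in $\CC^n$. By Lemma \ref{lem:average}(i), there are $n!$ of these, counted with multiplicity.

The map $p\mapsto p\overline p$ is a local diffeomorphism at $p_s$. Indeed, suppose that $h\overline{p_s}+\overline hp_s=0$, with $\deg h\leq n$ and $h(0)=0$. Since $p_s$ and $\overline{p_s}$ are coprime, $p_s$ divides $h$, and so $h=0$. The degree in \eqref{eq:deg} is therefore $\pm n!$, and a solution exists. The bound on the geometric multiplicity follows from \eqref{eq:kerZ}.
\end{proof}

\begin{proof}[Proof of (ii)]
As $d\to\infty$, the blocks of $\Sl^0$ that couple the two clusters have norm $O(1/d)$. Hence $B\to0$ and $A\to A^0$, the capacitance matrix of $\Omega$. By Theorem \ref{thm:jordan}, there is $w^0$ such that
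\[
\det(I-\lambda(A^0)^{-1}w^0)=p_0(\lambda),\qquad\operatorname{rank}(A^0-w^0)=n-1.
\]
Choose a small ball $\mathcal O$ centred at $w^0$, and $\beta>0$, with two properties. First, $w^0$ is the only solution of the first equation in $\overline{\mathcal O}$. Second, $A^0-w$ has $n-1$ singular values greater than $2\beta$ for all $w\in\overline{\mathcal O}$.

As $d\to\infty$, the maps $\Psi_t$ converge, uniformly in $t$ and on $\overline{\mathcal O}$, to $w\mapsto p\overline p$ with $A^0$ in place of $A$. This limit equals $q_0$ only at $w^0$. So there is $s_0>0$ such that, for all large $d$, we have $q_s\notin\Psi_t(\p\mathcal O)$ for $0\leq s\leq s_0$ and $0\leq t\leq1$. By Rouch\'e's theorem, we can also arrange that $\det(I-\lambda A^{-1}w)=p_{s_0}(\lambda)$ has a solution in $\mathcal O$. The computation in (i) now applies on $\mathcal W=\mathcal U\cap\mathcal O$, and gives
\begin{equation}\label{eq:degW}
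\deg(\Psi_1,\mathcal W,q_s)\neq0,\qquad0\leq s\leq s_0.
\end{equation}

Let $w\in\mathcal W$ be any solution of $\Psi_1(w)=q_0$. Take $d$ so large that $\|A-A^0\|<\beta$ and $\|B\|<\beta$. Then $|K(1)y|\geq\beta|y|$ on a subspace of dimension $n-1$. For non-zero $y$ in this subspace,
\[
y^*Z(1)y\geq\left(\frac{\beta^2}{\|B\|}-\|B\|\right)|y|^2>0.
\]
So $\dim\ker Z(1)\leq1$, and the result follows from \eqref{eq:kerZ}.
\end{proof}

\begin{proof}[Proof of (iii)]
Fix $d$, and keep the notation $C$, $U_j$, $\Psi_1$ and $\mathcal W$ for the mirror array in (ii). The set $\Sigma=\{w\in\mathcal W:\Psi_1(w)=q_0\}$ is finite by Lemma \ref{lem:average}(i). For $w\in\Sigma$, the kernel of $C-W$ is one-dimensional, and by symmetry it is spanned by a vector $\xi=(y,\overline y)$. Since $\xi=(VC-I)\xi'$ for some $\xi'$, we have
\[
\xi^\T C\xi=\xi^\T W\xi=\xi^\T(C-W)\xi'=0.
\]
As $C$ is positive definite, $\xi$ is not a multiple of a real vector. In particular, $\Re y\neq0$.

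The even part of $u_w=\sum_j\xi_jU_j$ has boundary values $(\Re y,\Re y)$ and zero normal derivative on $\Pi$. By unique continuation, $u_w$ does not vanish identically on $\Pi$. These functions are real-analytic, so we can choose $x_0\in\Pi$ with
\begin{equation}\label{eq:bright}
u_w(x_0)\neq0\qquad\text{for all }w\in\Sigma.
\end{equation}

Add a ball $D_0$ of radius $\varrho$ centred at $x_0$, and mark quantities for the enlarged array with a tilde. Put $g_j=U_j(x_0)$ and $\gamma=\widetilde C_{00}$. Dirichlet's principle, with a cut-off function at scale $\varrho$, gives $\gamma=O(\varrho)$. For $j\geq1$ and $l\geq0$, with the convention $C_{j0}=0$, Green's formula gives
\[
\widetilde C_{jl}=C_{jl}+\int_{\p D_0}U_j\,\p_\nu\widetilde U_l\de\sigma=C_{jl}-\big(g_j+O(\varrho)\big)\widetilde C_{0l}.
\]
The last step uses the fact that $\p_\nu\widetilde U_l$ has constant sign on $\p D_0$. Therefore
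\begin{equation}\label{eq:ball}
\widetilde C_{j0}=-\gamma\big(g_j+O(\varrho)\big),\qquad\widetilde C_{jl}=C_{jl}+O(\gamma),\qquad j,l\geq1.
\end{equation}

Let $\widetilde W=\diag(\gamma\tau,w,\overline w)$, with $\tau\in[0,2]$. Dividing the row and the column of index $0$ by $\sqrt\gamma$, we see from \eqref{eq:ball} that
\[
\det(I-\lambda\widetilde C^{-1}\widetilde W)\to(1-\lambda\tau)\,\Psi_1(w)(\lambda)\qquad\text{as }\varrho\to0,
\]
coefficientwise and uniformly on $[0,2]\times\overline{\mathcal W}$. For $0\leq s\leq s_0$, the limit equals $(1-\lambda)q_s$ if and only if $\tau=1$ and $\Psi_1(w)=q_s$. This does not happen on the boundary of $(0,2)\times\mathcal W$. For $s>0$, the map $(\tau,q)\mapsto(1-\lambda\tau)q$ is a local diffeomorphism at $(1,q_s)$, again by coprimality. By \eqref{eq:degW} and homotopy in $s$, the limit map has non-zero degree at $(1-\lambda)^{2n+1}$. So, for all small $\varrho$, there is $(\tau_\varrho,w_\varrho)\in(0,2)\times\mathcal W$ with
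\[
\det(I-\lambda\widetilde C^{-1}\widetilde W)=(1-\lambda)^{2n+1}.
\]
Every limit point of $w_\varrho$ as $\varrho\to0$ lies in $\Sigma$.

Suppose that $\dim\ker(\widetilde C-\widetilde W)\geq2$ along a sequence $\varrho\to0$. Then the kernel contains a unit vector $(0,\xi_\varrho)$. Pass to a subsequence along which $w_\varrho\to w$ and $\xi_\varrho\to\xi$. By \eqref{eq:ball}, the rows of index $j\geq1$ give $(C-W)\xi=0$. The row of index $0$, divided by $\gamma$, gives $\sum_jg_j\xi_j=0$. This contradicts \eqref{eq:bright}, so the kernel is one-dimensional for all small $\varrho$.
\end{proof}

\subsection{Symmetry breaking by radiation}

By Theorem \ref{thm:lift}, the exceptional points in Theorem \ref{thm:PT}(ii) and (iii) become exact after a change of $V$ that tends to zero with $\epsilon$ and $\delta$. We now show that, for even $N$, this change cannot preserve the symmetry. For $N=2$, this confirms the expectation in \cite[Remark 2.5]{source}. From here on, $\Par$ is any isometric involution that permutes the resonators.

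\begin{thm}\label{thm:nogo}
Let $N$ be even, let $V^0$ be $\PT$-symmetric, and suppose that $V^0C$ is similar to a single Jordan block with eigenvalue $1$. For every $K>0$, there is $r>0$ with the following property. If $0<\epsilon<r$, $|\delta|\leq K\epsilon^2$, and $V$ is $\PT$-symmetric with $|V-V^0|<r$, then \eqref{eq:pde} has no resonance $\epsilon z$ of algebraic multiplicity $N$ with $|z-1|<r$.
\end{thm}

\begin{proof}
By \eqref{eq:F}, we have $f=p+\iu\epsilon h+O(\epsilon^2)$, where
\[
p(z)=\det(VC-z^2I),\qquad h(z)=-\frac z{4\pi}\,c^\T\adj(VC-z^2I)Vc.
\]
By Cauchy's estimates, this expansion can be differentiated in $z$. Both $p$ and $h$ have real coefficients when $V$ is $\PT$-symmetric.

Suppose that the claim fails along a sequence with $\epsilon\to0$ and $V\to V^0$, so that $f$ has zeros $z_*\to1$ of order $N$. Then $p^{(N-1)}(z_*)=O(\epsilon)$, while $p^{(N)}(\Re z_*)$ has a non-zero limit. Taking imaginary parts gives $\Im z_*=O(\epsilon)$. Taylor expansion at $z_*$ now shows that
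\[
f^{(l)}(\Re z_*)=O(\epsilon^2),\qquad0\leq l\leq N-2.
\]
Taking imaginary parts again, we find $h^{(l)}(\Re z_*)=O(\epsilon)$. So, for $V=V^0$, the polynomial $h$ vanishes to order at least $N-1$ at $z=1$. Equivalently,
\[
R(\lambda)=c^\T(V^0C-\lambda I)^{-1}V^0c
\]
has at most a simple pole at $\lambda=1$.

Write $V^0C=I+J$. The nilpotent matrix $J$ is symmetric for the non-degenerate bilinear form $[x,y]=x^\T Cy$, and
\[
R(\lambda)=-\sum_{m\geq0}\frac{[\one,J^m(I+J)\one]}{(\lambda-1)^{m+1}}.
\]
Since $J$ has a single Jordan block, we can write $\one=J^jy$, where $j\geq0$ and $y$ is a cyclic vector of $J$. We have $[y,J^{N-1}y]\neq0$, since otherwise the non-zero vector $J^{N-1}y$ would be orthogonal to every $J^ly$. Also $[y,J^{2j}y]=[\one,\one]>0$, so $2j\leq N-1$. As $N$ is even, $m=N-1-2j$ is at least $1$. For this $m$, we have $[\one,J^m(I+J)\one]=[y,J^{N-1}y]\neq0$. So $R$ has a pole of order at least two, which is a contradiction.
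\end{proof}

Finally, we consider the pair $D_1=\Par D_2$ of \cite{source}, with
\[
v_1^2\delta_1=a+\zeta,\qquad v_2^2\delta_2=a-\zeta,\qquad a>0,\quad\zeta\in\CC.
\]
The pair is $\PT$-symmetric when $\zeta$ is imaginary. Put
\[
C_\pm=C_{11}\pm C_{12},\qquad b_0=\frac{a|C_{12}|}{\sqrt{C_+C_-}},\qquad\epsilon=\sqrt{\frac{aC_{11}}{|D_1|}}.
\]
The asymptotic exceptional point of \cite[Theorem 2.4]{source} is at $\zeta=\iu b_0$, with leading-order frequency $\epsilon$.

\begin{prop}\label{prop:dimer}
Let $a\to0$ with $|\delta|=O(a)$. The pair has an exact exceptional point of order two, at a frequency $\epsilon+O(\epsilon^2)$, for a value
\[
\zeta=\iu b_0-\frac{a\epsilon\,C_{11}}{4\pi}\sqrt{\frac{C_+}{C_-}}+O(a\epsilon^2).
\]
At $\zeta=\iu b_0$, on the other hand, it has the two distinct resonances
\[
\omega_\pm=\epsilon\pm e^{\iu\pi/4}\sqrt{\frac{C_+|C_{12}|}{8\pi C_{11}}}\;\epsilon^{3/2}+O(\epsilon^2).
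\]
\end{prop}

\begin{proof}
Let $t=\zeta/a$, so that $V_{1,2}=(1\pm t)/C_{11}$ and $c=C_+\one$. Put $\theta=\epsilon C_+/(2\pi)$ and $\mu(t)=(1-t^2)C_+C_-/C_{11}^2$. Taking the determinant in \eqref{eq:F} gives
\begin{equation}\label{eq:fdimer}
f=(z^2-1)^2+\mu(t)-1+\iu\theta z\left(\frac{C_+}{C_{11}}z^2-\mu(t)\right)+O(\epsilon^2).
\end{equation}
At $t_0=\iu b_0/a$, we have $\mu(t_0)=1$ and $\mu'(t_0)=-2\iu|C_{12}|\sqrt{C_+C_-}/C_{11}^2\neq0$. The implicit function theorem therefore solves $f=\p_zf=0$, with $z=1+O(\epsilon)$ and $t=t_0+O(\epsilon)$. Substituting into \eqref{eq:fdimer} gives
\[
\mu'(t_0)(t-t_0)=\frac{\iu\theta|C_{12}|}{C_{11}}+O(\epsilon^2),
\]
which is the formula for $\zeta$. The zero has order two, and its kernel is one-dimensional because $F_{12}=V_1C_{12}+O(\epsilon)\neq0$.

For the second claim, set $t=t_0$ and $z=1+\sqrt\epsilon\,y$. Then \eqref{eq:fdimer} becomes
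\[
\frac f\epsilon=4y^2-\frac{\iu C_+|C_{12}|}{2\pi C_{11}}+O(\sqrt\epsilon),
\]
uniformly for bounded $y$. The two zeros of the leading term are simple, so they move by $O(\sqrt\epsilon)$.
\end{proof}

\begin{remark}
When the wave speeds have order one, the gap between $\omega_+$ and $\omega_-$ has order $|\delta|^{3/4}$. So the $O(|\delta|)$ remainder in the frequency expansion of \cite[Theorem 2.3]{source} does not extend to the asymptotic exceptional point itself. A real detuning of relative size $|\delta|^{1/2}$ is needed to close the gap.
\end{remark}

\section{Concluding remarks}

We have shown that any array of $N$ high-contrast resonators can be tuned, through its wave speeds alone, to an exact exceptional point of order $N$. We have also constructed $\PT$-symmetric asymptotic exceptional points of every order. For even orders, radiation forces the nearby exact exceptional points to break the symmetry.

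Two questions about $\PT$-symmetric arrays remain open. For an arbitrary mirror array, such as an equally spaced chain with an even number of balls, Theorem \ref{thm:PT}(i) merges all the eigenvalues but does not show that the eigenspace is one-dimensional. Also, the proof of Theorem \ref{thm:nogo} uses the parity of $N$, and we do not know whether an exactly $\PT$-symmetric array with $N$ odd can have an exact subwavelength exceptional point of order $N$.

\end{document}
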